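# Rigorous roton minima in the 2D uniform electron gas at zero and finite temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Path integral Monte Carlo simulations by Dornheim *et al.* [arXiv:2607.11406] gave evidence for a roton-type feature in the two-dimensional uniform electron gas (2DEG). We prove that such a feature exists at strong coupling, for arbitrarily large particle numbers and down to zero temperature. If the interaction energy per electron is below $-1.0572/r_s$ Hartree, the mean frequency of the dynamic structure factor is non-monotonic, with a dip of explicit minimum depth between $2q_F$ and $4.4q_F$. We prove that this condition holds for $r_s\ge500+100\,\Theta$, a region that reaches into the liquid phase. A red shift relative to the ideal gas follows already for $r_s\ge95+36\,\Theta$. As the coupling grows further, the imaginary-time decay measure develops arbitrarily many, arbitrarily deep minima, near $2.69q_F$, $4.67q_F$, $5.39q_F$, and so on.

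## I. Introduction

The uniform electron gas is the standard model for electronic exchange and correlation [1]. At strong coupling, the frequency of its density fluctuations appears to pass through a minimum at wavelengths close to the interparticle distance. This resembles the roton of liquid helium, which Feynman related to the peak of the static structure factor [2].

In three dimensions, the minimum was found by analytic continuation of path integral Monte Carlo (PIMC) data [3] and explained by pair alignment [4]. Kalman *et al.* [5] traced a similar minimum in classical liquids to strong correlations. Dornheim *et al.* [6] proposed to detect it directly in the imaginary-time correlation function (ITCF) $F(\mathbf q,\tau)$, through the decay measure

$$\Delta F_\tau(\mathbf q)=1-\frac{F(\mathbf q,\tau)}{F(\mathbf q,0)}.\tag{1}$$

Chuna *et al.* [7] identified a second roton in this way. A roton-like mode has also been obtained from a static kernel based on diffusion Monte Carlo [8].

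For the 2DEG, the closest work is that of Dornheim, Kalkavouras, Hamann, Moldabekov, Vorberger and Tolias [9]. They simulated mostly $N=34$ electrons at $r_s\le50$ and $\Theta\ge0.5$ and reported three signatures: a slower decay than in the ideal gas, a minimum of $\Delta F_\tau$ near $2.5q_F$, and a shallow second feature at about twice that wavenumber. Excitonic collective modes of the 2DEG have since been studied in Ref. [10]. This evidence is numerical or rests on approximations. We know of no proof that the Coulomb Hamiltonian has a roton.

Here we prove all three signatures at sufficiently strong coupling and for all large $N$. Theorem 1 gives the red shift. Theorem 2, our main result, gives the minimum, with explicit bounds on its position, its depth and the required coupling. Theorem 3 extends the second roton to an infinite sequence and locates the spectral weight in real frequency. Our unconditional thresholds lie above the range $r_s\le50$ of Ref. [9], so we do not prove their findings at their own state points.

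The method adapts the positivity arguments that give lower bounds on energies [11,12]. We use them in reverse: a monotonic dispersion would force the energy above that of a Wigner-type trial state [13]. Theorems 1 and 2 need only standard sum rules, standard inequalities and tabulated constants. Theorem 3 also uses the recently proved universal optimality of the triangular lattice [14].

Sec. II introduces the model and the exact relations we need. Sec. III bounds the energy (III A) and the third frequency moment (III B), and then proves the three theorems (III C–E). Sec. IV discusses their scope.

## II. Theory

### A. Parameters

We take $N/2$ electrons of each spin in a periodic square. Lengths are measured in units of the Wigner–Seitz radius, and energies and frequencies in units of $E_F=r_s^{-2}$ Hartree. The box length is then $L=\sqrt{\pi N}$, the density is $1/\pi$, $q_F=\sqrt2$ and $\beta=1/\Theta$. The classical coupling parameter is $\Gamma=r_s/\Theta$. Averages are canonical, and $\Theta=0$ means $\beta\to\infty$.

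Wave vectors are the nonzero elements of $(2\pi/L)\mathbb Z^2$. For the fixed radial functions used below,

$$\frac1N\sum_{\mathbf q}\varphi(q)\to\frac12\int_0^\infty\varphi(q)\,q\,dq\qquad(N\to\infty).\tag{2}$$

"Large $N$" means all even $N$ above a threshold that may depend on the other parameters. The symbol $o(1)$ refers to $N\to\infty$.

### B. Hamiltonian

The Hamiltonian is $\hat H=-\frac12\sum_i\nabla_i^2+r_s\hat V$, where $\hat V$ is the Ewald energy of the $1/r$ interaction, including the Madelung term. Let $K$ be the kinetic energy per electron and $u=\langle\hat V\rangle/N$. The interaction energy per electron is thus $u/r_s$ Hartree.

With $S(\mathbf q)=\langle|\sum_je^{i\mathbf q\cdot\mathbf r_j}|^2\rangle/N$, define

$$\mu[f]=\frac1N\Big\langle{\sum_{i,j,\mathbf n}}'f(\mathbf r_i-\mathbf r_j+\mathbf nL)\Big\rangle,\qquad\sigma[\varphi]=\frac1N\sum_{\mathbf q}S(\mathbf q)\varphi(q).$$

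The prime omits the terms with $i=j$ and $\mathbf n=0$. Both functionals are nonnegative on nonnegative functions. Poisson summation gives

$$f(0)+\mu[f]=\frac{\hat f(0)+\sigma[\hat f]}{\pi},\qquad\hat f(\mathbf q)=\int f(\mathbf r)e^{-i\mathbf q\cdot\mathbf r}d^2r.\tag{3}$$

In particular, the decreasing function $P(s)=\mu[e^{-s^2r^2}]$ obeys

$$s^2\,[P(s)+1]=1+\sigma[e^{-q^2/4s^2}].\tag{4}$$

Since $1/r=(2/\sqrt\pi)\int_0^\infty e^{-s^2r^2}ds$, the Ewald energy is

$$u=\frac1{\sqrt\pi}\int_0^\infty[P(s)-s^{-2}]\,ds.\tag{5}$$

Splitting this integral at any $\alpha>0$ and using Eq. (4) for $s<\alpha$ gives the familiar form

$$u=\mu\Big[\frac{\operatorname{erfc}(\alpha r)}{2r}\Big]+\sigma\Big[\frac{\operatorname{erfc}(q/2\alpha)}q\Big]-\frac{\alpha+\alpha^{-1}}{\sqrt\pi}.\tag{6}$$

Write $y_\pm=\max(\pm y,0)$. Equation (4) implies $P(s)\ge(s^{-2}-1)_+$, and Eq. (5) becomes

$$\int_0^\infty\big[P(s)-(s^{-2}-1)_+\big]ds=\sqrt\pi\,u+2.\tag{7}$$

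Hence $u\ge-2/\sqrt\pi>-1.1284$.

### C. Linear response theory and the ITCF

The ITCF is $F(\mathbf q,\tau)=\int S(\mathbf q,\omega)e^{-\tau\omega}d\omega$, and $F(\mathbf q,0)=S(\mathbf q)$. By the f-sum rule, the mean frequency of the dynamic structure factor is

$$\bar\omega(\mathbf q)=\frac{q^2}{2S(\mathbf q)}.\tag{8}$$

At $\Theta=0$ this is Feynman's excitation energy. The ratio of the third to the first frequency moment is given by the cubic sum rule [1,17],

$$\omega_3^2(\mathbf q)=\frac{q^4}4+3q^2K+r_sD(\mathbf q),\qquad D(\mathbf q)=\mu\Big[(1-\cos\mathbf q\cdot\mathbf r)\frac{3\cos^2\theta-1}{r^3}\Big],\tag{9}$$

where $\theta$ is the angle between $\mathbf q$ and $\mathbf r$. These two frequencies control the decay measure.

**Lemma 1.** *For $0<\tau\le\beta/2$ and $\tau_*=\tau(1-\tau/\beta)$,*

$$\frac{\tau_*\bar\omega}{1+\tau_*\min(\omega_3,\beta\omega_3^2/12)}\le\Delta F_\tau\le\tau_*\bar\omega.\tag{10}$$

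*For every $\Omega>0$,*

$$\frac1{S(\mathbf q)}\int_{|\omega|\ge\Omega}S(\mathbf q,\omega)\,d\omega\le\bar\omega\Big(\frac1\Omega+\frac{2\Theta}{\Omega^2}\Big).\tag{11}$$

*Proof.* By detailed balance, $d\nu=(2/q^2)\,\omega(1-e^{-\beta\omega})S(\mathbf q,\omega)\,d\omega$ is a probability measure on $\omega>0$ with second moment $\omega_3^2$. Combining positive and negative frequencies gives $\Delta F_\tau=\bar\omega\int k\,d\nu$, where

$$\frac1{k(\omega)}=\frac\omega2\Big[\coth\frac{\omega\tau}2+\coth\frac{\omega(\beta-\tau)}2\Big].$$

From $0\le\coth x-1/x\le\min(1,x/3)$ we obtain

$$0\le\frac1k-\frac1{\tau_*}\le\min\Big(\omega,\frac{\beta\omega^2}{12}\Big).$$

The upper bound in Eq. (10) is now immediate. The lower bound follows from $\int k\,d\nu\ge1/\int k^{-1}d\nu$ and $\int\omega\,d\nu\le\omega_3$.

The left side of Eq. (11) equals $\bar\omega\int_{\omega\ge\Omega}\omega^{-1}\coth(\beta\omega/2)\,d\nu$. Using $\coth x\le1+1/x$ completes the proof. ∎

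In particular, $\Delta F_\tau/\tau\to\bar\omega$ as $\tau\to0$. We mark quantities of the ideal Fermi gas with a superscript $0$. In terms of occupation numbers,

$$S^0(\mathbf q)=1-\frac1N\sum_{\mathbf k,\rm spin}\langle n_{\mathbf k}n_{\mathbf k+\mathbf q}\rangle\le1,$$

so that $\bar\omega^0\ge q^2/2$.

## III. Results

### A. Interaction and kinetic energy

Let $\Lambda$ be the triangular lattice of density $1/\pi$. Its spacing $a$ satisfies $a^2=2\pi/\sqrt3$, and its energy is $u_\triangle=-1.106103$ [18]. We also need the standard sums over nonzero lattice vectors,

$$\sum R^{-3}=11.0342\,a^{-3}<1.6,\qquad\sum R^{-5}=6.7619\,a^{-5}<0.27.$$

**Lemma 2.** *Let $b=0.8$, $m\ge2$, $v=b^2/(m+2)$, and*

$$U_m=u_\triangle+0.4v+0.52v^2+\frac{m(m+1)}{2(m-1)b^2r_s}+\frac\Theta{r_s}\Big[\ln\frac{m+1}{b^2}+\frac1{m+1}\Big].\tag{12}$$

*Then $u\le U_m+o(1)$ and $K\le2r_s(U_m-u)+2\Theta\ln2+o(1)$.*

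*Proof.* We construct a trial state for the Gibbs variational principle.

*One-electron state.* Let

$$\phi^2(\mathbf r)=\frac{m+1}{\pi b^2}\Big(1-\frac{r^2}{b^2}\Big)_+^m.$$

Direct integration gives $\langle r^2\rangle=v$, $\langle r^4\rangle\le2v^2$, and

$$K_\phi=\frac12\int|\nabla\phi|^2=\frac{m(m+1)}{2(m-1)b^2},\qquad h=-\int\phi^2\ln\phi^2=\ln\frac{\pi b^2}{m+1}+\frac m{m+1}.$$

Set $\gamma=\phi M\phi$ with $M=2\pi\beta\,e^{-\beta\hat p^2/2}$. At $\Theta=0$, take $\gamma=|\phi\rangle\langle\phi|$. This state has unit trace, density $\phi^2$ and kinetic energy $K_\phi+\Theta$.

The Araki–Lieb–Thirring inequality [19] states that $\operatorname{Tr}(\phi M\phi)^t\le\operatorname{Tr}\phi^tM^t\phi^t$ for $t\ge1$. Both sides equal one at $t=1$. Comparing their derivatives there gives

$$-\operatorname{Tr}\gamma\ln\gamma\ge h+\ln(e\Theta/2\pi).$$

*Many-electron state.* Let $j=\lceil L/a\rceil$ and $l=\lceil L/(\sqrt3a)\rceil$. The lattice generated by $(L/j,0)$ and $(L/2j,L/2l)$ fits the box and tends to $\Lambda$. It has $N'=2jl\ge N$ sites, with $N'/N\to1$.

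Place a copy of $\gamma$ on $N$ of these sites, and mix all spin assignments with $N/2$ up spins uniformly. The supports are disjoint for large $N$, because $2b<a$. Antisymmetrization therefore changes neither the energy nor the entropy. The spins add $\ln2-o(1)$ to the entropy per electron.

Averaging over the choice of occupied sites multiplies the pair energy of the full lattice by $N(N-1)/[N'(N'-1)]\to1$. The Madelung term per electron is $O(1/L)$. Some choice of sites therefore has interaction energy per electron at most

$$u_\triangle+\frac12\sum_{\mathbf R\in\Lambda\setminus0}\Big\langle\frac1{|\mathbf R+\mathbf y|}-\frac1R\Big\rangle+o(1).\tag{13}$$

Here $\mathbf y$ is the difference of two independent displacements drawn from $\phi^2$. It is isotropic, with $\langle y^2\rangle=2v$ and $\langle y^4\rangle\le8v^2$.

Put $z=y^2/R^2\le4b^2/a^2<0.706$. The angular average of $R/|\mathbf R+\mathbf y|$ is

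$$\sum_{n\ge0}\binom{2n}n^2\Big(\frac z{16}\Big)^n\le1+\frac z4+\frac9{64}\frac{z^2}{1-z}.$$

With the two lattice sums, Eq. (13) is at most $u_\triangle+0.4v+0.52v^2+o(1)$.

*Comparison.* Let $\mathcal S$ be the equilibrium entropy per electron. Collecting terms, the variational principle gives

$$K+r_su-\Theta\mathcal S\le r_sU_m-\Theta\ln(e\Theta)+o(1).$$

For free fermions of mass $1/\lambda$, the partition function is at most $Z_1^N/[(N/2)!]^2$, where $Z_1=(N\Theta/2\lambda)(1+o(1))$. The variational principle for that system gives

$$\lambda K-\Theta\mathcal S\ge-\Theta\ln(e\Theta/\lambda)-o(1).$$

Subtracting this inequality with $\lambda=1$ and with $\lambda=1/2$ proves the two claims. At $\Theta=0$, all terms containing $\Theta$ are absent. ∎

The choices $m=6$ and $m=20$ give

$$U_6<-1.0707+\frac{6.57+2.54\,\Theta}{r_s}<-1\qquad\text{if }r_s\ge95+36\,\Theta,\tag{14}$$

$$U_{20}<-1.094+\frac{17.3+3.54\,\Theta}{r_s}\le-1.0586\qquad\text{if }r_s\ge500+100\,\Theta.\tag{15}$$

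In the region of Eq. (15) we may also take $m=\min(\sqrt{r_s},\Gamma)$. With an absolute constant $C$ and for large $N$, this gives

$$u-u_\triangle\le\delta:=C\big(r_s^{-1/2}+\Gamma^{-1}\ln\Gamma\big).\tag{16}$$

### B. Third frequency moment

**Lemma 3.** *For $r_s\ge500+100\,\Theta$ and large $N$,*

$$\omega_3^2(\mathbf q)\le q^4/4+r_s(12.04+0.76q^2).$$

*In particular, $\omega_3^2<19r_s$ for $q\le3$.*

*Proof.* The function inside $\mu$ in Eq. (9) is at most $4r^{-3}\min(1,q^2r^2/4)$. Let $Z$ be a standard normal variable, for which $\langle\min(Z^2,1)\rangle=1-\sqrt{2/(\pi e)}>1/2$. Then

$$\frac4{\sqrt\pi}\int_0^\infty\min\Big(s^2,\frac{q^2}8\Big)e^{-s^2r^2}ds=\frac{\langle\min(Z^2,q^2r^2/4)\rangle}{r^3}\ge\frac{\min(1,q^2r^2/4)}{2r^3}.$$

Apply $\mu$ and split $P$ as in Eq. (7):

$$D\le\frac{32}{\sqrt\pi}\Big[\int_0^1(1-s^2)\,ds+\frac{q^2}8(\sqrt\pi u+2)\Big]\le12.04+0.28q^2.$$

The last step uses $u<-1.0586$. Lemma 2, with $U_{20}-u<0.07$ and $\Theta\le r_s/100$, gives $K\le0.16r_s$. Inserting both bounds into Eq. (9) proves the claim. ∎

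### C. Structural properties and red shift

We now turn the energy into a constraint on $S(\mathbf q)$. For $c_0,c_1\ge0$, let

$$f(r)=\frac\alpha2(c_0+c_1\alpha^2r^2)e^{-\alpha^2r^2}\ge0.$$

With $x=q/2\alpha$, its transform is $\hat f/\pi=(x/q)(c_0+c_1-c_1x^2)e^{-x^2}$. Drop the nonnegative first term of Eq. (6), subtract $\mu[f]\ge0$, and evaluate $\mu[f]$ by Eq. (3). For every $N$, this yields

$$u+B\ge\sigma[w/q],\tag{17}$$

where

$$w=\operatorname{erfc}x-x(c_0+c_1-c_1x^2)e^{-x^2},\qquad B=\alpha\Big(\frac1{\sqrt\pi}-\frac{c_0}2\Big)+\frac1\alpha\Big(\frac1{\sqrt\pi}+\frac{c_0+c_1}2\Big).$$

An ordinary energy bound would require $w\ge0$. We let $w$ change sign instead. A low energy then forces $S(\mathbf q)$ to be large where $w$ is negative.

**Theorem 1 (red shift).** *Fix $\epsilon>0$. If $N$ is large and $u\le-1-\epsilon$, there is a wave vector with $q>q_F$ and $S(\mathbf q)>1+0.9\epsilon^3$. At this wave vector,*

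$$\lim_{\tau\to0}\frac{\Delta F_\tau}{\Delta F^0_\tau}=\frac{\bar\omega}{\bar\omega^0}<\frac1{1+0.9\epsilon^3}.$$

*For $r_s\ge95+36\,\Theta$, the hypothesis holds with an $\epsilon$ independent of $N$.*

*Proof.* Take $c_1=0$ and $c_0=\alpha=3/(2\sqrt\pi\epsilon)$. Then

$$w=\operatorname{erfc}x-\frac q2e^{-x^2},\qquad B=\frac12\int_0^\infty w\,dq+\frac12+\frac{2\epsilon}3.$$

Since $\operatorname{erfc}x\le e^{-x^2}$, we have $w_+\le(1-q/2)_+$ and $\int w_+dq\le1$. Also, $\int w_-dq\le\int(q/2)e^{-x^2}dq=\alpha^2$. Equation (7) gives $\epsilon<0.13$, so $w\ge1-2\epsilon q/3-q/2>0$ for $q\le q_F$.

Suppose that $S\le1+0.9\epsilon^3$ wherever $w<0$. Equations (2) and (17) then give

$$u\ge-\frac12\int w_+dq-0.45\epsilon^3\int w_-dq-\frac12-\frac{2\epsilon}3-o(1)\ge-1-0.99\epsilon-o(1).$$

This contradicts the hypothesis for large $N$. The remaining statements follow from Lemma 1, $S^0\le1$ and Eq. (14). ∎

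### D. Spectral properties and first roton

A red shift alone does not imply a minimum. For that, we choose a weight $w$ with two sign changes.

**Theorem 2 (roton minimum).** *There is an $N_0$, independent of $r_s$ and $\Theta$, with the following property. If $N\ge N_0$ and $u<-1.0572$, there are wave vectors $\mathbf q_m$ and $\mathbf q_r$ with*

$$q_m<q_r,\qquad q_m<2.13\,q_F,\qquad2q_F<q_r<4.4\,q_F,$$

*such that*

$$\frac{\bar\omega(\mathbf q_r)}{\bar\omega(\mathbf q_m)}\le\kappa:=\frac{u+1.1284}{0.0712}<1.\tag{18}$$

*For $r_s\ge500+100\,\Theta$ and large $N$, the hypothesis holds and $\kappa<0.981$. In that region, for every $0<\tau\le\beta/2$,*

$$\frac{\Delta F_\tau(\mathbf q_r)}{\Delta F_\tau(\mathbf q_m)}\le\kappa\Big[1+\min\Big(4.4\,\tau\sqrt{r_s},\ \frac{0.4\,r_s}{\Theta^2}\Big)\Big].\tag{19}$$

*Proof.* In Eq. (17), take $\alpha=5/3$, $c_0=0.5$ and $c_1=0.15$. Then $q=10x/3$ and $B=1.05716\ldots<1.0572$.

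*Sign of the weight.* Write $w=xe^{-x^2}\psi(x)$, where

$$\psi(x)=\frac{e^{x^2}\operatorname{erfc}x}x-0.65+0.15x^2.$$

Both $1/x$ and $e^{x^2}\operatorname{erfc}x=(2/\sqrt\pi)\int_0^\infty e^{-t^2-2xt}dt$ are positive, decreasing and convex. Hence $\psi$ is strictly convex. Tabulated values of erfc give:

| $x$ | 0.85 | 0.90 | 1.80 | 1.85 |
|---|---|---|---|---|
| $\operatorname{erfc}x$ | 0.229332 | 0.203092 | 0.0109095 | 0.0088890 |
| $\psi(x)$ | $+0.0141$ | $-0.0212$ | $-0.0092$ | $+0.0106$ |

Thus $w$ is negative exactly on one interval $(x_1,x_2)$, with $0.85<x_1<0.9$ and $1.8<x_2<1.85$. The corresponding wavenumbers satisfy $2q_F<Q_1<3<2.13q_F$ and $Q_2<4.4q_F$.

*Integrals of the weight.* Differentiation verifies that

$$J(x):=\int_x^\infty t^2w(t)\,dt=e^{-x^2}\big[J_0(1+x^2)+0.075x^4\big]-\frac{x^3}3\operatorname{erfc}x,$$

where $J_0=1/(3\sqrt\pi)-0.175=0.013063$. The table gives $J(0.85)=-0.01701$ and $J(1.85)=0.01179$.

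On $[0.85,x_1]$ and on $[x_2,1.85]$, convexity gives $0\le\psi\le0.0142$. Since $x^3e^{-x^2}<0.41$, the function $J$ decreases by less than $3\times10^{-4}$ across each interval. Therefore

$$-0.0174<J(x_1)<-0.0170,\qquad J(x_2)<0.0121.$$

It follows that

$$\frac12\int_0^{Q_1}q^2w\,dq=\frac{500}{27}[J_0-J(x_1)]>0.556,$$

$$\frac12\int_{Q_1}^{Q_2}q^2|w|\,dq=\frac{500}{27}[J(x_2)-J(x_1)]<0.547.$$

We also need a third integral. Since $Q_1>2.8$ and $\operatorname{erfc}1.4=0.047715$,

$$\frac12\int_0^{Q_1}q^2\operatorname{erfc}\frac q2\,dq>\frac43\Big[\frac{1-2.96e^{-1.96}}{\sqrt\pi}+1.4^3\operatorname{erfc}1.4\Big]>0.61.$$

Choose $N_0$ so that, for $N\ge N_0$, the three corresponding sums in Eq. (2) lie on the same side of $0.55$ as their limits. These sums do not depend on the state.

*The minimum.* Let $A_m$ be the minimum of $S(\mathbf q)/q^2$ over $q\le Q_1$, attained at $\mathbf q_m$. Let $A_r$ be its maximum over $Q_1<q<Q_2$, attained at $\mathbf q_r$. Discarding the nonnegative terms with $q\ge Q_2$ in Eq. (17) gives

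$$0.55\,(A_r-A_m)\ge Y:=-u-1.0572>0.\tag{20}$$

Equation (6) with $\alpha=1$ gives $0.55A_m\le X:=u+1.1284$. By Eq. (8),

$$\frac{\bar\omega(\mathbf q_r)}{\bar\omega(\mathbf q_m)}=\frac{A_m}{A_r}\le\frac{0.55A_m}{0.55A_m+Y}\le\frac X{X+Y}=\kappa.$$

For $r_s\ge500+100\,\Theta$, Eq. (15) gives $u<-1.0586$ and hence $\kappa<0.981$. To obtain Eq. (19), use the upper bound of Eq. (10) at $\mathbf q_r$ and the lower bound at $\mathbf q_m$. Then insert $\omega_3^2(\mathbf q_m)<19r_s$ and $\tau_*\le\min(\tau,\beta/4)$. ∎

The dispersion rises again at a wavenumber that stays bounded as $N\to\infty$. To see this, note that Eq. (7) and the monotonicity of $P$ give $P(s)<1$ for $s\ge2$. Equation (4) then gives $\sigma[e^{-q^2/4s^2}]<2s^2$. Over $2s<q<4s$, the sum $N^{-1}\sum e^{-q^2/4s^2}$ tends to $s^2(e^{-1}-e^{-4})>s^2/3$. Some wave vector in this range therefore has $S<6$ and $\bar\omega>s^2/3$. For $s$ large enough, depending only on $Y$, this exceeds $\bar\omega(\mathbf q_r)\le0.275/Y$.

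The dip is not an effect of anisotropy. The weight is radial, and Eq. (17) shows that a weighted mean of $S/q^2$ over the whole annulus exceeds one over the inner disc.

### E. Second and higher rotons

Let $G_1<G_2<\cdots$ be the lengths of the nonzero reciprocal vectors of $\Lambda$, and put $G_0=0$. Explicitly,

$$G_1=\frac{4\pi}{\sqrt3a}=2.694\,q_F,\qquad G_j/G_1=1,\ \sqrt3,\ 2,\ \sqrt7,\ 3,\ \ldots$$

**Theorem 3 (sequence of rotons).** *Fix an integer $k\ge1$ and numbers $\tau_0,\eta>0$. There is an $R_0$ such that, for $r_s\ge R_0(1+\Theta)$ and large $N$, there are wave vectors with*

$$p_0<q_1<p_1<\cdots<q_k<p_k,\qquad|q_j-G_j|\le\eta,$$

*that have the following properties.*

*(i) $\bar\omega(\mathbf q_j)\le\eta$ and $\bar\omega(\mathbf p_j)\ge1/\eta$.*

*(ii) For all $0<\tau\le\min(\beta/2,\tau_0)$,*

$$\Delta F_\tau(\mathbf q_j)\le\eta\,\min\big\{\Delta F_\tau(\mathbf p_{j-1}),\ \Delta F_\tau(\mathbf p_j),\ \Delta F^0_\tau(\mathbf q_j)\big\}.$$

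*(iii) At least a fraction $1-\eta$ of the weight of $S(\mathbf q_j,\omega)$ lies in $|\omega|<\eta\sqrt{1+\Theta}$.*

For the temperatures $\Theta\ge0.5$ of Ref. [9], the choice $\tau_0=1$ covers every $\tau$ up to $\beta/2$. In (iii), $\sqrt{1+\Theta}$ is the frequency scale of the ideal gas.

We use the following computer-assisted result (Ref. [14], Theorem 2.1 and Lemma 6.2; see also Ref. [16]), rescaled to density $1/\pi$. For every $s>0$ there is a real radial Schwartz function $f_s$ such that:

- $f_s\le e^{-s^2r^2}$, with equality on $\Lambda\setminus0$;
- $\hat f_s\ge0$, with equality at all nonzero reciprocal vectors;
- for $s\ge1$, $\hat f_s$ is an entire function of $q^2$.

Let $P_\triangle$ denote $P$ for the perfect lattice. Applying Eq. (3) to $f_s$, once for the electron gas and once for the lattice, gives

$$P(s)-P_\triangle(s)\ge\sigma[\hat f_s]/\pi\ge0.\tag{21}$$

Equation (5) gives

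$$\int_0^\infty[P(s)-P_\triangle(s)]\,ds=\sqrt\pi\,(u-u_\triangle).\tag{22}$$

This passage from Gaussian to Coulomb energies follows Petrache and Serfaty [15]. We need two consequences for the structure factor.

**Lemma 4.** *Let $I\subset(0,\infty)$ be a compact interval of positive length.*

*(a) Suppose that no endpoint of $I$ is one of the $G_j$. Along any sequence of states with $u\to u_\triangle$, the weight $\sigma[1_I]$ tends to the number of reciprocal vectors with length in $I$.*

*(b) There are constants $C_I$ and $N_I$ such that, for any $\delta>0$, the conditions $N\ge N_I$ and $u-u_\triangle\le\delta$ imply $\min_{q\in I}S(\mathbf q)\le C_I\delta$.*

*Proof.* (a) Both $P$ and $P_\triangle$ decrease. For $0<t<s$, Eqs. (21) and (22) therefore give

$$P_\triangle(s)\le P(s)\le P_\triangle(s-t)+\sqrt\pi\,(u-u_\triangle)/t.$$

Hence $P(s)\to P_\triangle(s)$ for every $s>0$. By Eq. (4), $\sigma[e^{-q^2/4s^2}]$ tends to $\sum_{\mathbf G\ne0}e^{-G^2/4s^2}$. These are Laplace transforms of positive measures in the variable $q^2$. The continuity theorem [20] states that their pointwise convergence implies convergence of the measures on bounded intervals whose endpoints are not atoms of the limit.

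(b) Otherwise there is a sequence of states with $N\to\infty$ and $\min_IS/\delta\to\infty$. Fatou's lemma and Eq. (22) give

$$\int_1^2\liminf\frac{P(s)-P_\triangle(s)}\delta\,ds\le\sqrt\pi<2.$$

There are therefore a fixed $s\in[1,2]$ and a subsequence along which $P(s)-P_\triangle(s)\le2\delta$. By Eq. (21),

$$\min_{q\in I}S(\mathbf q)\cdot\frac1N\sum_{q\in I}\hat f_s(q)\le2\pi\delta.$$

The function $\hat f_s$ is nonnegative, analytic and not identically zero. The second factor thus has a positive limit, which is a contradiction. ∎

*Proof of Theorem 3.* Take $R_0\ge500$, so that Lemma 3 and Eq. (16) apply. The quantity $\delta$ of Eq. (16) tends to zero uniformly as $R_0\to\infty$. Below, $c$ and $C$ denote positive constants that depend only on $k$ and $\tau_0$.

*Between the rotons.* Apply Lemma 4(b) to the middle third of $[G_j,G_{j+1}]$ for $j=0,\ldots,k$. This gives wave vectors $\mathbf p_j$ with $\bar\omega(\mathbf p_j)\ge c/\delta$. Lemma 3 gives $\omega_3(\mathbf p_j)\le C\sqrt{r_s}$.

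Since $\tau\Theta\le\min(1/2,\tau_0\Theta)$, we have $\tau\Theta\ln\Gamma\le\frac12\ln r_s+\tau_0$. Consequently, $\delta\tau\sqrt{r_s}$ is bounded, because it is a constant times $\tau+\tau\Theta\ln\Gamma/\sqrt{r_s}$. Lemma 1 now gives

$$\Delta F_\tau(\mathbf p_j)\ge\frac{c\,\tau_*}{\delta+C\delta\tau\sqrt{r_s}}\ge c\,\tau_*.\tag{23}$$

*The ideal gas.* Its kinetic energy per electron tends to

$$\int_0^1\frac{y\,dy}{1-e^{-y/\Theta}}\le\Theta+\frac12.$$

Also, $\tau\sqrt\Theta\le\sqrt{\tau_0/2}$. Equation (9) without the interaction term therefore gives $\tau\omega_3^0\le C$ for $G_1/2\le q\le G_{k+1}$. With $\bar\omega^0\ge q^2/2$, Lemma 1 gives, in this range,

$$\Delta F^0_\tau(\mathbf q)\ge c\,\tau_*.\tag{24}$$

*At the rotons.* Fix $\rho\le\eta$, smaller than a third of each gap $G_{j+1}-G_j$ with $0\le j\le k$. Each shell contains at least six reciprocal vectors. By Lemma 4(a), the annulus $|q-G_j|\le\rho$ has $\sigma$-weight at least 5 once $R_0$ is large.

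By Eq. (2), this annulus contains $N(G_j\rho+o(1))$ wave vectors. One of them, $\mathbf q_j$, must have $S(\mathbf q_j)\ge4/(G_j\rho)$. Hence

$$\bar\omega(\mathbf q_j)\le C\rho,\qquad\Delta F_\tau(\mathbf q_j)\le C\rho\,\tau_*.\tag{25}$$

The constants do not depend on $\rho$, so we may first choose $\rho$ small and then $R_0$ large. This gives (i), and Eqs. (23)–(25) give (ii). Finally, Eq. (11) with $\Omega=\eta\sqrt{1+\Theta}$ bounds the weight outside the interval in (iii) by the fraction $C\rho(\eta^{-1}+2\eta^{-2})$. This is below $\eta$ for small $\rho$. ∎

## IV. Summary and Outlook

We have derived the roton of the strongly coupled 2DEG from its Hamiltonian, without a closure relation, an analytic continuation or an assumption about the phase. The bounds persist as $N\to\infty$ and include the ground state.

Theorem 2 is not confined to the Wigner crystal. Simulations place the isotropic liquid at $\Gamma\lesssim120$ for large $r_s$ [21], and our region extends down to $\Gamma=100+500/\Theta$. At $\Gamma=115$ and $\Theta=1000$, for example, Eqs. (15) and (19) give $\Delta F_\tau(\mathbf q_r)<0.97\,\Delta F_\tau(\mathbf q_m)$ for every $0<\tau\le\beta/2$.

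The energy criteria reach much further if published numerical energies are accepted in place of Lemma 2. Totsuji's fit for the classical liquid, $\Gamma u=-1.12\Gamma+0.71\Gamma^{1/4}-0.38$ [22], meets the hypothesis of Theorem 2 at $\Gamma=20$ and gives $\kappa\approx0.54$ at $\Gamma=50$. At $\Theta=0$, $u$ is the derivative of the concave function $r_s^2E(r_s)$, where $E$ is the energy per electron in Hartree. The fluid energies $E(20)=-0.046305$ and $E(25)=-0.037774$ of Ref. [23] then give $u\lesssim-1.017$ for $r_s\ge25$, which suffices for Theorem 1. These two applications rely on numerical input and are not part of the proofs.

Theorem 3 also refines the picture of the second roton. At very strong coupling there are two separate minima in that wavenumber range, near $\sqrt3G_1$ and $2G_1$. The single shallow feature of Ref. [9] may be their unresolved precursor, although we have not shown this.

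Several problems remain open. Theorems 1 and 2 control the mean frequency and the imaginary-time decay, not the peak position of $S(\mathbf q,\omega)$. At low temperature, Eq. (19) gives a minimum only for $\tau\lesssim r_s^{-1/2}$, and Theorem 3, which covers longer times, has no explicit threshold. Closing the gap to $r_s\le50$ will require correlated trial states and probably constraints beyond the positivity of pair correlations.

## References

[1] G. Giuliani and G. Vignale, *Quantum Theory of the Electron Liquid* (Cambridge University Press, 2005).

[2] R. P. Feynman, Phys. Rev. **94**, 262 (1954).

[3] T. Dornheim, S. Groth, J. Vorberger, and M. Bonitz, Phys. Rev. Lett. **121**, 255001 (2018).

[4] T. Dornheim, Z. Moldabekov, J. Vorberger, H. Kählert, and M. Bonitz, Commun. Phys. **5**, 304 (2022).

[5] G. J. Kalman *et al.*, Europhys. Lett. **90**, 55002 (2010).

[6] T. Dornheim, Z. Moldabekov, P. Tolias, M. Böhme, and J. Vorberger, arXiv:2209.02254.

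[7] T. M. Chuna *et al.*, arXiv:2505.11150.

[8] M. H. Güneş *et al.*, arXiv:2609.10006.

[9] T. Dornheim, F. Kalkavouras, P. Hamann, Z. A. Moldabekov, J. Vorberger, and P. Tolias, arXiv:2607.11406.

[10] J. Wolff, S. Botti, L. Reining, and M. Gatti, arXiv:2609.11138.

[11] E. H. Lieb and H. Narnhofer, J. Stat. Phys. **12**, 291 (1975).

[12] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).

[13] E. P. Wigner, Trans. Faraday Soc. **34**, 678 (1938).

[14] OpenAI, *Universal optimality of the triangular lattice*, preprint (23 September 2026), github.com/openai/math.

[15] M. Petrache and S. Serfaty, Proc. Amer. Math. Soc. **148**, 3047 (2020).

[16] M. Faulhuber and P. Petersen, arXiv:2611.06278.

[17] R. D. Puff, Phys. Rev. **137**, A406 (1965); N. Iwamoto, Phys. Rev. A **30**, 3289 (1984).

[18] L. Bonsall and A. A. Maradudin, Phys. Rev. B **15**, 1959 (1977).

[19] H. Araki, Lett. Math. Phys. **19**, 167 (1990).

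[20] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.1.

[21] B. K. Clark, M. Casula, and D. M. Ceperley, arXiv:0905.4515.

[22] H. Totsuji, Phys. Rev. A **17**, 399 (1978).

[23] N. D. Drummond and R. J. Needs, Phys. Rev. Lett. **102**, 126402 (2009).
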